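# Neighbour sum distinguishing colourings with Δ + 11 colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph with sufficiently large maximum degree $\Delta$ and no isolated edge has a proper edge colouring with colours $1,\dots,\Delta+11$ in which adjacent vertices have different sums of incident colours. The best previous bound was $\Delta+95\sqrt\Delta$. For total colourings we show that distinguishing neighbours by sums costs at most 12 colours beyond the total chromatic number, again for large $\Delta$.

## 1. Introduction

Graphs are finite and simple. Given an edge colouring of $G=(V,E)$ by positive integers, let $s(v)$ be the sum of the colours of the edges at $v$. For a total colouring, $s(v)$ also includes the colour of $v$. An edge $uv$ is a *conflict* if $s(u)=s(v)$.

Let $\chi'_\Sigma(G)$ be the least $k$ for which $G$ has a proper edge colouring from $\{1,\dots,k\}$ with no conflict. Define $\chi''_\Sigma(G)$ in the same way for total colourings, and write $\chi''(G)$ for the total chromatic number.

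### Previous results

Flandrin, Marczyk, Przybyło, Saclé and Woźniak [1] conjectured that $\chi'_\Sigma(G)\le\Delta+2$ for every connected graph of order at least three other than $C_5$. Pilśniak and Woźniak [7] conjectured that $\chi''_\Sigma(G)\le\Delta+3$ for every graph. Bounds of the form $(1+o(1))\Delta$ were proved in [8] and [5]. To my knowledge, the best general bound for both parameters is Przybyło's $\Delta+95\sqrt\Delta$ for large $\Delta$ [9].

If neighbours need only have different *sets* of incident colours, one obtains the parameter $\chi'_a\le\chi'_\Sigma$ of Zhang, Liu and Wang [10]. For large $\Delta$, Hatami [2] proved $\chi'_a\le\Delta+300$, and Joret and Lochet [3] improved this to $\Delta+19$. Joret and Lochet state as an open problem whether $\chi'_\Sigma\le\Delta+O(1)$.

### New results

There is an absolute constant $\Delta_0$ for which the following two theorems hold.

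**Theorem 1.** *If $G$ has maximum degree $\Delta\ge\Delta_0$ and no isolated edge, then $\chi'_\Sigma(G)\le\Delta+11$.*

**Theorem 2.** *If $G$ has maximum degree $\Delta\ge\Delta_0$, then $\chi''_\Sigma(G)\le\chi''(G)+12$.*

Theorem 1 solves the problem stated in [3]. It also improves the bound on $\chi'_a$ from $\Delta+19$ to $\Delta+11$.

Molloy and Reed [6] proved that $\chi''(G)\le\Delta+10^{26}$ for large $\Delta$. For $\Delta<\Delta_0$, the greedy arguments that end Sections 4 and 5, applied to the whole graph, give $\chi''_\Sigma\le3\Delta+1$ and $\chi'_\Sigma\le4\Delta$. So both conjectures hold for all $\Delta$ up to an absolute additive constant. The conjectured constants 2 and 3 are not reached here.

### Method

As in [2, 3], we recolour a subgraph of bounded degree with a few new colours. As in [2, 3, 9], vertices of small degree are treated separately at the end.

We place the new colours at both ends of the palette and split the vertices into many random levels. Each vertex recolours two edges to the next level. The first shifts its sum, and a Fourier estimate shows that almost every shift leaves many safe choices for the second. Hall's theorem makes the choices compatible.

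Vertices in the last level use edges set aside in advance, whose other ends keep two possible sums. The device of keeping two possible sums comes from Kalkowski, Karoński and Pfender [4] and is also used in [9].

## 2. Tools

Asymptotic notation refers to $\Delta\to\infty$ and is uniform over graphs and vertices. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $\Delta^{-\omega(1)}$. We use Vizing's theorem and three standard facts.

**Concentration.** Let $Z$ be a sum of independent complex random variables $Z_j$ with $|Z_j|\le a$ and $\sum_j\mathbb E|Z_j|\le A$, where $A\ge a\log^2\Delta$. Then w.o.p. $|Z-\mathbb EZ|\le\sqrt{aA}\log\Delta$. This is Bernstein's inequality applied to the real and imaginary parts.

**Local Lemma.** Finitely many events hold simultaneously with positive probability if each holds w.o.p. and is mutually independent of all but $\Delta^{O(1)}$ of the others. In particular, this applies when the vertices make independent choices and each vertex has $\Delta^{O(1)}$ such events, determined by its own choices and those of its neighbours.

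**Hall's theorem.** Suppose that in a bipartite graph all left degrees are at least $a>0$ and all right degrees are at most $a$. Then some matching covers the left side.

For a finitely supported $f:\mathbb Z\to\mathbb R$, put $\widehat f(\phi)=\sum_h f(h)\exp(\mathrm ih\phi)$. Let $\delta_h$ be the indicator function of $\{h\}$. Parseval's identity gives
$$\|f*g\|_2\le\|\widehat f\|_\infty\|g\|_2. \tag{1}$$

**Lemma 3.** *Let $\Delta^{0.1}\le n\le\Delta$. Let $\mu$ be a sum of independent random nonnegative functions on $\mathbb Z$, each supported in $[-2\Delta,2\Delta]$ and of $\ell^1$-norm $O(1/n)$. If $f=\mathbb E\mu$ satisfies $\|f\|_1=O(1)$, then w.o.p.*
$$\|\widehat\mu-\widehat f\|_\infty=O(n^{-1/2}\log\Delta).$$

*Proof.* By concentration, w.o.p. the bound holds at $\Delta^2$ equally spaced values of $\phi$, including $0$. The bound at $0$ gives $\|\mu\|_1=O(1)$, so the derivative of $\widehat\mu-\widehat f$ is $O(\Delta)$. Passing to an arbitrary $\phi$ therefore adds an error $O(1/\Delta)$. ∎

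## 3. A recolouring theorem

Fix an integer $r\ge3$ and a real $\gamma>0$, and put
$$\lambda=\frac2{2r-3}.$$
Implied constants in this section may depend on $r$ and $\gamma$.

Let $G=(V,E)$ have maximum degree at most $\Delta$, and let $2r<k\le2\Delta$. Let $c$ be a proper edge colouring with colours in $\{r+1,\dots,k-r\}$. The *new colours* are the elements of $Q=Q^-\cup Q^+$, where
$$Q^-=\{1,\dots,r\},\qquad Q^+=\{k-r+1,\dots,k\}.$$
In this section $s(v)$ may include an arbitrary fixed integer attached to $v$, such as a vertex colour.

Let $F$ be a subgraph of $G$ with vertex set $W$. A *move of $v$* is a triple $e=(v,w,\alpha)$ with $v\in W$, $vw\in E$ and $\alpha\in Q$. Performing it recolours $vw$ with $\alpha$. This adds
$$h(e)=\alpha-c(vw)$$
to both $s(v)$ and $s(w)$.

**Theorem 4.** *Let $\Delta$ be sufficiently large in terms of $r$ and $\gamma$. Suppose we are given numbers $\pi(v)\in[\frac12,1]$ for $v\in V$, numbers $M_v\le1/(\gamma\Delta)$ for $v\in W$, and weights $x(v,w,\alpha)\in[0,M_v]$ on the moves, such that:*

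- **(H1)** *every edge of $F$ has an end $v$ with $\pi(v)=1$;*
- **(H2)** *$\sum_v x(v,w,\alpha)\le\pi(w)$ for all $w\in V$ and $\alpha\in Q$;*
- **(H3)** *$\sum_w x(v,w,\alpha)-\frac12d_F(v)M_v\ge\lambda\pi(v)+\gamma$ for all $v\in W$ and $\alpha\in Q$.*

*Then one can perform moves of positive weight, on distinct edges, so that the resulting colouring is proper and no edge of $F$ is a conflict.*

For example, in a $\Delta$-regular graph we may take $r=4$, $F=G$, $\pi\equiv1$ and $x\equiv M_v=1/\Delta$. This gives $\chi'_\Sigma(G)\le\chi'(G)+8\le\Delta+9$ for regular graphs of large degree.

*Proof.* Discard all moves of weight zero. For $v\in W$ and $\alpha\in Q$ put
$$f_{v,\alpha}=\sum_{e=(v,w,\alpha)}x(e)\,\delta_{h(e)}.$$
The hypotheses give $\gamma\le\|f_{v,\alpha}\|_1\le1/\gamma$ and $M_v\ge\gamma/\Delta$.

Since $c$ is proper, the moves of $v$ with a given colour have distinct increments $h(e)$. The increments are positive for colours in $Q^+$ and negative for colours in $Q^-$. Hence
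$$0\le f_{v,\alpha^+}+f_{v,\alpha^-}\le M_v\quad\text{pointwise, for all }\alpha^+\in Q^+,\ \alpha^-\in Q^-. \tag{2}$$

### Step 1. Levels and slots

Set
$$m=\lceil\Delta^{0.45}\rceil,\qquad \theta=\Delta^{-0.01},\qquad \kappa=\frac{2r-3}{2r-4},\qquad p=\frac1{m-1+\kappa}.$$
Every vertex $w\in V$ independently makes the following three independent choices.

1. It joins one of the *levels* $V_0,\dots,V_m$. It joins $V_0$ with probability $1-\pi(w)$, each of $V_1,\dots,V_{m-1}$ with probability $p\pi(w)$, and $V_m$ with probability $\kappa p\pi(w)$.
2. It picks four distinct colours $\alpha_w^+\in Q^+$, $\alpha_w^-\in Q^-$ and $\beta_w,\beta'_w\in Q$, uniformly among all such choices.
3. It gives each pair $(w,\alpha)$ with $\alpha\in Q$ a *type* 1, 2 or 3, with probabilities $(1-\theta)/2$, $(1-\theta)/2$ and $\theta$.

The colours $\alpha_w^+,\alpha_w^-,\beta_w$ are *reserved* at $w$. If $w\in V_m$, then $\beta_w'$ is reserved as well. A *slot* is a pair $(w,\alpha)$ such that $w\notin V_0$ and $\alpha\in Q$ is not reserved at $w$. A vertex will use its reserved colours for its own moves, and its slots for the moves of its neighbours.

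Write $W_i=W\cap V_i$ and $U=V_1\cup\dots\cup V_{\lfloor\theta m\rfloor}$. Fix $w$ and $\alpha$. For $1\le i\le m$ and $j\in\{1,2\}$, the probability that $w\in V_i$ and $(w,\alpha)$ is a slot of type $j$ equals $q\pi(w)$, where
$$q=p\cdot\frac{2r-3}{2r}\cdot\frac{1-\theta}2=\frac{(1-\theta)p}{2r\lambda}.$$
For $i=m$ this uses the definition of $\kappa$. The probability that $w\in U$ and $(w,\alpha)$ is a slot of type 3 equals $q'\pi(w)$, where $q'=\lfloor\theta m\rfloor p\theta\frac{2r-3}{2r}=\Theta(\theta^2)$.

A move $e=(v,w,\alpha)$ with $v\in W_i$ is *available, of type $j$*, if $(w,\alpha)$ is a slot of type $j$ and the corresponding condition holds:

- $j=1$: $\ 1\le i<m$, $\ w\in V_{i+1}$ and $\alpha=\beta_v$;
- $j=2$: $\ 1\le i<m$, $\ w\in V_{i+1}$ and $\alpha\in\{\alpha_v^+,\alpha_v^-\}$;
- $j=3$: $\ i=m$, $\ w\in U$ and $\alpha$ is reserved at $v$.

We say that $e$ *uses* the slot $(w,\alpha)$. Put $y(e)=x(e)/(q\pi(w))$ for types 1 and 2, and $y(e)=x(e)/(q'\pi(w))$ for type 3. Then $y(e)=O(\Delta^{-0.55})$ in all cases, and $y(e)=O(\Delta^{-0.98})$ for type 3.

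For $v\in W\setminus V_0$ and $\alpha$ reserved at $v$, let
$$\mu_{v,\alpha}=\sum_{e=(v,w,\alpha)\text{ available}}y(e)\,\delta_{h(e)}.$$

We claim that the choices can be made so that the following hold.

- **(A1)** $\|\widehat\mu_{v,\alpha}-\widehat f_{v,\alpha}\|_\infty\le\Delta^{-0.27}$ whenever $\mu_{v,\alpha}$ is defined.
- **(A2)** For each slot of type $j\in\{1,2\}$, the sum of $y(e)/\pi(v)$ over the available moves $e=(v,w,\alpha)$ using it is at most $j\lambda+o(1)$.
- **(A3)** Each vertex has $O(\Delta^{0.55})$ neighbours in each $V_i$ with $i\ge1$, and hence $o(\Delta)$ neighbours in $U$. Each $v\in W$ has at most $d_F(v)/2+o(\Delta)$ $F$-neighbours in $V_0$.

For (A1), condition on the choices of $v$. The contributions of different neighbours are independent and $\mathbb E\mu_{v,\alpha}=f_{v,\alpha}$. Lemma 3 with $n=\Delta^{0.55}$ gives the bound w.o.p.

For (A2), condition on the choices of $w$. A move of $v$ using the given slot is available with probability at most $p\pi(v)\cdot j/(2r)$. By (H2), the expected sum is at most $jp/(2rq)=j\lambda/(1-\theta)$. Concentration gives the bound w.o.p.

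Each bound in (A3) holds w.o.p. by concentration, using $\pi\ge\frac12$ for the last one. The Local Lemma proves the claim. Fix such choices.

### Step 2. Setting aside moves for the last level

By (A3), the slots of a vertex $w\in U$ are used by $O(\Delta^{0.55})$ available moves of type 3. Independently for each $w\in U$, select at most one of these moves, each with probability exactly $\Delta^{-0.6}$. Call the selected move *pending at $w$*. For $v\in W_m$ and $\alpha$ reserved at $v$, let
$$\nu_{v,\alpha}=\sum_{e=(v,w,\alpha)\text{ pending}}\Delta^{0.6}y(e)\,\delta_{h(e)}.$$

We have $\mathbb E\nu_{v,\alpha}=\mu_{v,\alpha}$, and Lemma 3 applies with $n=\Delta^{0.38}$. Also, a move is pending at a given vertex with probability $O(\Delta^{-0.05})$. By (A1), concentration and the Local Lemma, we can fix the selection so that the following hold.

- **(A4)** $\|\widehat\nu_{v,\alpha}-\widehat f_{v,\alpha}\|_\infty\le\eta:=\Delta^{-0.18}$ whenever $\nu_{v,\alpha}$ is defined.
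- **(A5)** Each vertex has $O(\Delta^{0.95})$ neighbours at which a move is pending.

Put $J_w=\{0,h(e)\}$ if $e$ is pending at $w$, and $J_w=\{0\}$ otherwise. We say that $w$ *occupies* the set $s(w)+J_w$, where $s(w)$ is its current sum.

### Step 3. Levels $1,\dots,m-1$

We carry out rounds $i=1,\dots,m-1$. In round $i$, every $v\in W_i$ performs one move of type 1 and one of type 2. This changes sums only in $V_i\cup V_{i+1}$. We maintain the following invariant.

> After round $i$, any two $F$-adjacent vertices of $V_0\cup\dots\cup V_i$ occupy disjoint sets.

For $i=0$ it holds because, by (H1), $V_0$ spans no edge of $F$.

Consider round $i$, and let $s$ denote the sums at its start. Put $L=\Delta^{0.01}$. For each $v\in W_i$, *sample* each available move $e$ of $v$ independently with probability $Ly(e)/\pi(v)$.

For $u\in W_0\cup\dots\cup W_{i-1}$ let $Z_u=s(u)+J_u$. For $u\in W_i$ let
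$$Z_u=\{s(u)+h(e)+h(e'):\ e,e'\text{ sampled moves of }u\text{ of types 1 and 2}\}+J_u.$$
For $v\in W_i$, let $B_v$ be the set of integers $t$ such that $s(v)+t+J_v$ meets $Z_u$ for some $F$-neighbour $u\in V_0\cup\dots\cup V_i$ of $v$. The set $B_v$ does not depend on which moves of $v$ are sampled.

A *partner* of a type 1 move $e$ of $v$ is a sampled type 2 move $e'$ of $v$, on a different edge, with $h(e)+h(e')\notin B_v$.

**Claim.** *For some outcome of the sampling:*

- **(R1)** *each slot of type $j\in\{1,2\}$ is used by at most $(j\lambda+\gamma/2)L$ sampled moves;*
- **(R2)** *each $v\in W_i$ has at least $(\lambda+\gamma/2)L$ sampled type 1 moves that have at least $(2\lambda+\gamma/2)L$ partners each.*

*Proof of the claim.* By the Local Lemma it suffices to show that each requirement holds w.o.p. For (R1) this follows from (A2) and concentration.

For (R2), fix $v\in W_i$. We first show that w.o.p.
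$$|B_v|\le d_F(v)+o(\Delta). \tag{3}$$
W.o.p. every neighbour $u\in W_i$ of $v$ has $O(L)$ sampled moves. By (A3), these neighbours then contribute $O(\Delta^{0.55}L^2)=o(\Delta)$ elements to $B_v$. For neighbours in earlier levels there are two cases.

- If $|J_v|=1$, they contribute at most $d_F(v)+O(\Delta^{0.95})$ elements, by (A5).
- If $|J_v|=2$, then $v\in U$, so they all lie in $V_0\cup U$. Each $F$-neighbour in $V_0$ contributes at most two elements, and each one in $U$ at most four. By (A3) the total is at most $d_F(v)+o(\Delta)$.

This proves (3). Now condition on the samples of all vertices other than $v$, and assume (3). Write
$$\mu=\mu_{v,\alpha_v^+}+\mu_{v,\alpha_v^-},\qquad f=f_{v,\alpha_v^+}+f_{v,\alpha_v^-},$$
and define
$$R(t)=\sum_{h:\ t+h\notin B_v}\mu(h),\qquad g(t)=\sum_{h:\ t+h\in B_v}\bigl(\mu(h)-f(h)\bigr).$$
By (A1) at $\phi=0$, we have $\|\mu\|_1=\|f\|_1+o(1)$. So (2), (3) and (H3) give
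$$R(t)\ \ge\ \|f\|_1-M_v|B_v|-g(t)-o(1)\ \ge\ 2\lambda\pi(v)+2\gamma-g(t)-o(1).$$
The function $g$ is the convolution of the indicator of $B_v$ with the reflection of $\mu-f$. By (1) and (A1),
$$\|g\|_2^2\le4\Delta^{-0.54}|B_v|=O(\Delta^{0.46}).$$
Hence all but $O(\Delta^{0.46})$ integers $t$ satisfy $|g(t)|\le\gamma/2$, and therefore
$$R(t)\ge2\lambda\pi(v)+\gamma. \tag{4}$$

Call a type 1 move $e$ of $v$ *good* if $t=h(e)$ satisfies (4). The type 1 moves of $v$ have distinct increments, and each has $y$-weight $O(\Delta^{-0.55})$. So those that are not good have total $y$-weight $O(\Delta^{-0.09})$. By (A1) and (H3), the good ones have total $y$-weight at least $\lambda\pi(v)+\gamma-o(1)$.

The expected number of sampled good moves is thus at least $(\lambda+\gamma-o(1))L$. By (4), the expected number of partners of each good move is at least $(2\lambda+\gamma)L-2$. All these expectations are $O(L)$, so w.o.p. all the corresponding counts are within $o(L)$ of them. This gives (R2) and proves the claim. ∎

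Fix an outcome as in the claim. Apply Hall's theorem between $W_i$ and the slots of type 1. It gives each $v\in W_i$ one of the moves $e_v$ described in (R2), with all slots distinct. Apply it again between $W_i$ and the slots of type 2, to obtain a partner $e'_v$ of each $e_v$, again with all slots distinct. Perform all these moves.

The set now occupied by $v\in W_i$ is contained in $Z_v$. Since $h(e_v)+h(e'_v)\notin B_v$, it is disjoint from $Z_u$ for every $F$-neighbour $u$ of $v$ in $V_0\cup\dots\cup V_i$. So the invariant holds after round $i$.

The estimates in each round use only (A1)–(A5) and the hypotheses, so errors do not accumulate.

### Step 4. The last level

Fix $v\in W_m$ and put
$$\nu_1=\nu_{v,\beta_v},\qquad\nu_2=\nu_{v,\beta'_v},\qquad\nu_3=\nu_{v,\alpha_v^+}+\nu_{v,\alpha_v^-}.$$
Define $f_1,f_2,f_3$ from the functions $f_{v,\alpha}$ in the same way, and let $a_j=\|f_j\|_1=\Theta(1)$. By (2), $\|f_j\|_2\le\sqrt{M_va_j}=\Theta(\Delta^{-1/2})$. By (A4), $\|\nu_j\|_1=(1+o(1))a_j$.

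Writing $\nu_j=f_j+(\nu_j-f_j)$ and using (1) and (A4), we get, for every finitely supported $g$,
$$\|g*\nu_j\|_2\le\|g\|_1\sqrt{M_va_j}+2\eta\|g\|_2.$$
Taking $g=\delta_0$ gives $\|\nu_1\|_2=O(\eta)$. Taking $g=\nu_1$ then gives $\|\nu_1*\nu_2\|_2=O(\eta^2)$. Since $\eta^3=o(\Delta^{-1/2})$, a third application gives
$$\|\nu_1*\nu_2*\nu_3\|_2\le(1+o(1))\,a_1a_2\sqrt{M_va_3}.$$
This convolution has $\ell^1$-norm $(1+o(1))a_1a_2a_3$. By Cauchy–Schwarz and (H3), its support has size at least
$$(1-o(1))\frac{a_3}{M_v}\ \ge\ (1-o(1))\bigl(d_F(v)+2\gamma^2\Delta\bigr)\ \ge\ d_F(v)+\gamma^2\Delta.$$

Each element of the support is the total increment of three pending moves of $v$ with distinct colours. These moves lie on distinct edges, because at most one move is pending at any vertex.

For each $u\notin V_m$, record the set that $u$ occupies after round $m-1$. Process the vertices $v\in W_m$ one at a time. We want the new sum of $v$ to avoid the recorded sets of its $F$-neighbours outside $V_m$, and the current sums of its $F$-neighbours in $V_m$. By (A5), this excludes at most $d_F(v)+O(\Delta^{0.95})$ values. So a suitable triple of pending moves exists, and we perform it.

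These moves change no other sum in $V_m$, and every vertex outside $V_m$ keeps its sum within its recorded set. Together with the invariant, this shows that no edge of $F$ is a conflict at the end.

### Step 5. Properness

Round $i$ recolours distinct edges between $V_i$ and $V_{i+1}$. Step 4 recolours distinct edges between $V_m$ and $U$, and $U\cap V_{m-1}=\emptyset$. So no edge is recoloured twice.

At any vertex, its own moves have distinct reserved colours, and the moves of its neighbours use distinct slots. No new colour occurs in $c$. Hence the final colouring is proper. ∎

## 4. Total colourings: proof of Theorem 2

Let $k=\chi''(G)+12$, so that $k=\Delta+O(1)$ by [6]. Take a proper total colouring with colours in $\{7,\dots,k-6\}$. We apply Theorem 4 with $r=6$, $\lambda=2/9$, $\gamma=0.001$ and $\pi\equiv1$, counting the vertex colours in the sums.

Let $W=\{v:d(v)>\Delta/3\}$. For $v\in W$ put
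$$T_v=\sqrt{2d(v)\Delta-d(v)^2}+\sqrt\Delta,$$
so that $T_v\ge\Delta/2$. In every proper total colouring from $\{1,\dots,k\}$, all vertices $v,w$ satisfy
$$s(v)\le d(v)\Delta-\tfrac12d(v)^2+O(\Delta),\qquad s(w)\ge\tfrac12d(w)^2.$$
Hence $s(w)>s(v)$ whenever $v\in W$ and $d(w)>T_v$. Let $F$ have vertex set $W$ and consist of the edges $vw$ of $G[W]$ with $d(w)\le T_v$ and $d(v)\le T_w$. No other edge of $G[W]$ can be a conflict.

Put $M_v=1/T_v$ and $x(v,w,\alpha)=1/\max\{T_v,d(w)\}$. Conditions (H1) and (H2) are immediate. We have $x(v,w,\alpha)=M_v$ if $vw\in E(F)$, and $x(v,w,\alpha)\ge M_v/2$ always. So the left side of (H3) is at least
$$\frac{d(v)}{2T_v}=\frac12\sqrt{\frac{d(v)}{2\Delta-d(v)}}-o(1)\ge\frac1{2\sqrt5}-o(1)>\frac29+0.001.$$
Theorem 4 removes all conflicts in $G[W]$. The total colouring stays proper, since no vertex has a new colour.

Finally, recolour the vertices $v\notin W$ one at a time, keeping the colouring proper and making $s(v)$ differ from the sums of all neighbours of $v$. At most $3d(v)\le\Delta<k$ colours are excluded, and no other sum changes. At the end there is no conflict. ∎

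## 5. Edge colourings: proof of Theorem 1

An isolated edge in the subgraph induced by the vertices of small degree cannot be repaired greedily at the end. We protect such edges by parity. We also arrange that each sum is nearly determined by the degree.

### 5.1. The initial colouring

**Lemma 5.** *Let $G$ have sufficiently large maximum degree $\Delta$. Let $I$ be an induced matching whose vertex set $P$ consists of vertices of degree at most $\Delta/2$. Then $G$ has a proper edge colouring from $\{1,\dots,\Delta+3\}$ such that:*

- **(a)** *at each vertex, among the incident edges between $P$ and $V\setminus P$, the numbers of odd and even colours differ by at most 4;*
- **(b)** *$s(u)+s(v)$ is odd for every $uv\in I$ with $d(u)+d(v)\ge4$;*
- **(c)** *$s(v)=\frac12d(v)\Delta+O(\Delta^{3/2}\log\Delta)$ for every vertex $v$.*

*Proof.* We first give each edge a sign. Edges of sign $+1$ will receive odd colours and edges of sign $-1$ even colours.

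**Signs.** Sign the edges of $I$ arbitrarily. For $uv\in I$, let $E_{uv}$ be the set of other edges at $u$ or $v$. Each has its other end outside $P$. If $|E_{uv}|$ is odd, declare one of its edges *exceptional*. At each $z\notin P$, sign the exceptional edges at $z$ alternately $+1,-1,+1,\dots$.

Pair up the edges that are still unsigned, as follows.

- For each $z\notin P$, list the unsigned edges at $z$, with those going to $P$ first. Split the list into consecutive pairs, possibly leaving the last edge unpaired. Each pair demands opposite signs.
- For each $uv\in I$, list the unsigned edges of $E_{uv}$, with those at $u$ first, and split the list into consecutive pairs. Every pair except the first demands opposite signs. The first pair, if there is one, demands equal or opposite signs, whichever makes the number of positive edges in $E_{uv}$ odd.

Each edge lies in at most one pair at each of its ends. So the pairs link the unsigned edges into disjoint open and closed chains. On an open chain we can meet all demands.

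Every closed chain contains a pair at a vertex outside $P$, since each of its edges has an end outside $P$. Choose one such pair and meet all other demands on the chain. If the chosen pair gets equal signs, call it *defective*. It contributes $\pm2$ to the sum of signs at its vertex. We may choose this sign freely, because reversing all signs on the chain preserves the other demands.

Consider $z\notin P$. Apart from its defective pairs, the signs at $z$ have sum in $\{-1,0,1,2\}$: the exceptional edges contribute 0 or 1, and at most one other edge is unpaired. Go through the defective pairs at $z$ in list order, choosing $+2$ if the running sum is at most 0 and $-2$ otherwise. These choices alternate, and the sum stays in $\{-1,0,1,2\}$.

We check (a) and (b) for these signs. At $z\notin P$, the signs of the edges going to $P$ have sum of absolute value at most $1+2+1$. The three terms come from the exceptional edges, an initial segment of the defective pairs, and at most one further edge. At a vertex of $P$ the same bound holds, from one exceptional edge, one equal pair and one further edge. This gives (a).

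If $uv\in I$ and $d(u)+d(v)\ge4$, then $E_{uv}$ contains a pair. It therefore has an odd number of positive edges, which gives (b).

**Colours.** At a vertex outside $P$ there are at most $\lfloor\Delta/2\rfloor+1$ positive and at most $\lceil\Delta/2\rceil$ negative edges. The same bounds hold in $P$ by the degree assumption. By Vizing's theorem, colour the positive edges properly with the first $\lfloor\Delta/2\rfloor+2$ odd positive integers, and the negative edges with the first $\lceil\Delta/2\rceil+1$ even positive integers. All colours are at most $\Delta+3$.

**Balancing.** Let $K$ be the even number in $\{\Delta+3,\Delta+4\}$. For each $1\le a<K/2$, the edges coloured $a$ or $K-a$ form paths and cycles. On each such component, independently, interchange the two colours with probability $1/2$. This preserves properness, the range of colours and the parity of every edge.

Every edge not coloured $K$ now has expected colour $K/2$, so $\mathbb Es(v)=\frac12d(v)\Delta+O(\Delta)$. The sum $s(v)$ depends only on the choices for the paths ending at $v$. There are at most $\Delta$ of these, and each affects $s(v)$ by $O(\Delta)$. By concentration, (c) holds at $v$ w.o.p.

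Each of these paths has just one other end. So the event at $v$ is mutually independent of all but $\Delta$ of the others, and the Local Lemma completes the proof. ∎

### 5.2. Setting up

Let $G$ be as in Theorem 1, and put $k=\Delta+11$ and $D=\Delta^{2/3}$. Call a neighbour $w$ of $v$ *light for $v$* if $d(w)\le2d(v)+D$, and let $\ell(v)$ be the number of such neighbours. Define
$$S=\{v:\ d(v)+\ell(v)\le\Delta/2\}.$$
This set contains every vertex of degree at most $\Delta/4$ and no vertex of degree greater than $\Delta/2$.

Let $S^*$ be the set of non-isolated vertices of $G[S]$. Let $I$ be the set of isolated edges of $G[S]$, and let $P\subseteq S^*$ be the set of their ends. Then $I$ is an induced matching of $G$.

Apply Lemma 5 and add 4 to every colour. The resulting colouring $c$ takes values in $\{5,\dots,k-4\}$ and still satisfies (a)–(c).

Let $F$ consist of the edges $uv$ with $u,v\notin S^*$ and $|d(u)-d(v)|\le D$, and let $W$ be the set of their ends. Every edge of $F$ has an end outside $S$. Hence
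$$d(v)\ge\Delta/4-D\qquad\text{for all }v\in W. \tag{5}$$

### 5.3. Applying Theorem 4

Take $r=4$, $\lambda=2/5$ and $\gamma=0.01$. For $v\in W$ put $M_v=1/d(v)$ and
$$x(v,w,\alpha)=\begin{cases}
1/\max\{d(v),d(w)\}&\text{if }w\notin P,\\
1/(d(v)+2D)&\text{if }w\in P\text{ and }\alpha\equiv c(vw)\pmod2,\\
0&\text{otherwise.}
\end{cases}$$
For $w\in V$ let
$$\Lambda(w)=\sum_{v\in N(w)}\frac1{\max\{d(v),d(w)\}}\le1.$$
Put $\pi(w)=\max\{\frac12,\Lambda(w)\}$ for $w\in W\cap S$, and $\pi(w)=1$ for all other vertices.

Condition (H1) holds because every edge of $F$ has an end outside $S$.

For (H2), if $w\notin P$, the sum is at most $\Lambda(w)\le\pi(w)$. If $w\in P$, then by (a) at most $\Delta/4+2$ terms are nonzero. By (5), each is at most $1/(\Delta/4+D)$, so the sum is at most 1.

For (H3), fix $v\in W$ and $\alpha\in Q$. Write $d=d(v)$ and $\ell=\ell(v)$, and let $Y$ be the left side of (H3). By (a), (5) and the definition of $F$,
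$$Y=\sum_{w\in N(v)}\rho(w)+o(1),\qquad
\rho(w)=\begin{cases}1/(2d)&\text{if }w\in P\text{ or }vw\in E(F),\\ 1/\max\{d,d(w)\}&\text{otherwise.}\end{cases}$$
Every light neighbour has $\rho(w)\ge1/(2d+D)$. If $d\le\Delta/2$, every neighbour has $\rho(w)\ge1/\Delta$. There are three cases.

*Case 1: $d>\Delta/2$.* All neighbours are light, so $Y\ge\frac12-o(1)$.

*Case 2: $d\le\Delta/2$ and $v\notin S$.* Then $\ell>\Delta/2-d$, and so
$$Y+o(1)\ \ge\ \frac\ell{2d}+\frac{d-\ell}\Delta\ \ge\ \frac\Delta{4d}+\frac{2d}\Delta-1\ \ge\ \sqrt2-1\ >\ 0.414.$$

*Case 3: $v\in S$.* We have $Y\ge\frac12\Lambda(v)-o(1)$. By (5), we also have $Y\ge d/\Delta-o(1)\ge\frac14-o(1)$. Hence
$$Y\ge\tfrac12\pi(v)-o(1)\ge\tfrac25\pi(v)+\tfrac1{20}-o(1).$$

In each case $Y\ge\frac25\pi(v)+0.01$, so (H3) holds. Theorem 4 gives a proper colouring from $\{1,\dots,k\}$ with no conflict in $F$. We record two consequences.

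**(i) No edge with both ends outside $S^*$ is a conflict.** Each vertex meets at most eight recoloured edges, so (c) still holds. Since $\Delta^{3/2}\log\Delta=o(D\Delta)$, vertices whose degrees differ by more than $D$ have different sums. All other edges in question belong to $F$.

**(ii) No edge of $I$ is a conflict.** Moves of positive weight preserve the parity of every edge meeting $P$, so (b) still holds. As $G$ has no isolated edge, the only other possibility for $uv\in I$ is $d(u)+d(v)=3$. In that case the two sums differ by the colour of an edge.

### 5.4. The remaining vertices

Process the edges $uv$ of $G[S]$ one at a time. Give $uv$ a colour from $\{1,\dots,k\}$ so that the colouring stays proper and no edge adjacent to $uv$ is a conflict. To see that this is possible, we show that the end $u$ excludes at most $\Delta/2$ colours.

Properness at $u$ excludes at most $d(u)$ colours. Each neighbour $w\ne v$ of $u$ excludes at most one more, namely the colour that would give $s(u)=s(w)$. If $d(u)\le\Delta/4$, the total is at most $\Delta/2$.

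Suppose that $d(u)>\Delta/4$, and let $w$ be a neighbour that is not light for $u$. Then $d(w)>\Delta/2$, so $w\notin S$ and $s(w)$ still satisfies (c). Therefore
$$s(w)\ge d(u)\Delta+\tfrac12D\Delta-O(\Delta^{3/2}\log\Delta)>d(u)k.$$
Thus $s(u)$ cannot equal $s(w)$, and only light neighbours exclude a colour in this way. The total is at most $d(u)+\ell(u)\le\Delta/2$.

The same holds at $v$. So at most $\Delta<k$ colours are excluded, and a suitable colour exists.

Recolouring $uv$ leaves $s(u)-s(v)$ unchanged. Each step therefore creates no new conflict and removes all conflicts on edges adjacent to $uv$. A conflict remaining at the end must have been present at the start, and must be adjacent to no edge of $G[S]$. Such an edge either has both ends outside $S^*$ or belongs to $I$, and (i) and (ii) rule out both possibilities. Hence $\chi'_\Sigma(G)\le\Delta+11$. ∎
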